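\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Hor}{H\"ormander's estimate}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Db}{\overline{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[A Short Proof of Pairing]{A Short Proof of the Pairing of Zeros and Critical Points on Riemann Surfaces, with the Sharp Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanin's pairing theorem says that a Gaussian polynomial of degree $N$, conditioned to vanish at a generic point $\xi$, usually has exactly one critical point within $N^{-1+\ep}$ of $\xi$ and none within $N^{-1-\ep}$. We give a short proof, for random meromorphic functions on any closed Riemann surface, from Rouch\'e's theorem and two bounds on Taylor coefficients. No Bergman kernel asymptotics are used. The proof also shows that the original statement must be corrected. The pairing fails with probability of exact order $N^{-1+2\ep}$, so the stated bound $O(N^{-3/2+3\ep})$ is false, although it becomes true under the Palm measure. For general meromorphic functions the original hypothesis needs two amendments, and we show that neither can be omitted.
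\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
This article gives a short proof that a prescribed zero of a Gaussian meromorphic function has a single critical point very close to it, and determines how often this fails. We begin with polynomials. A positive Hermitian metric $h$ on $\mathcal O(1)\to\C P^1$ determines a Gaussian measure $\gamma^N_{h,\xi}$ on the polynomials $p_N$ of degree at most $N$ with $p_N(\xi)=0$ (see \S\ref{S:Def}). Let $\cN_r$ be the number of zeros of $p_N'$ in the disk $\abs{z-\xi}<r$. Put $\phi_{z_0}=\log\norm{z_0}_h^{-2}$, where $z_0$ is the standard frame of $\mathcal O(1)$ over $\C$.

\begin{Thm}\label{T:Poly}
Let $d\phi_{z_0}(\xi)\neq0$, let $\ep\in(0,\frac12)$, and set $R_\pm=N^{-1\pm\ep}$. For some $K=K(h,\xi)$ and all large $N$,
\[
1-K N^{-1+2\ep}\ \le\ \gamma^N_{h,\xi}\left(\cN_{R_-}=0\ \text{ and }\ \cN_{R_+}=1\right)\ \le\ 1-K^{-1}N^{-1+2\ep}.
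\]
\end{Thm}

The pairing theorem is due to Hanin, who states it in \cite[Theorem 1]{H} with the lower bound $1-KN^{-3/2+3\ep}$. (We refer throughout to the arXiv version of \cite{H}.) Since $-\frac32+3\ep<-1+2\ep$, Theorem \ref{T:Poly} disproves that bound for every $\ep\in(0,\frac12)$. So the theorems of \cite{H} cannot be proved as printed. We prove a corrected version, with the same ensembles, radii and range of parameters, and with the optimal exponent. All the differences are listed in \S\ref{S:Compare}.

\subsection{Riemann Surfaces}
Let $(L,h)\to\Sigma$ be a positive Hermitian holomorphic line bundle over a closed Riemann surface. Write $H_N$ for the holomorphic sections of $L^N$, and $H_N^\xi$ for those that vanish at $\xi\in\Sigma$. A nonzero $\sigma_N\in H_N$ defines a meromorphic connection
\[
\nabla^{\sigma_N}s=d(s/\sigma_N)\otimes\sigma_N .
\]
By the critical points of $s$ we mean the zeros of $\nabla^{\sigma_N}s$ in $\{\sigma_N\ne0\}$. They are critical points of the meromorphic function $s/\sigma_N$. Polynomials correspond to $L=\mathcal O(1)$ and $\sigma_N=z_0^N$.

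\subsection{Definition of the Ensembles}\label{S:Def}
Let $\w_h=\frac{i}{2\pi}\partial\dbar\log\norm{e}_h^{-2}$, where $e$ is any local holomorphic frame of $L$. As in \cite{SZ}, we give $H_N$ the Hilbert norm
\[
\norm{s}^2=\int_\Sigma\norm{s(x)}^2_{h^N}\,\w_h(x).
\]

\begin{definition}
The conditional Hermitian Gaussian measure $\gamma=\gamma^N_{h,\xi}$ is the law of $\sum_j a_jS_j$, where $\{S_j\}$ is an orthonormal basis of $H_N^\xi$ and the $a_j$ are independent standard complex Gaussians. The Palm measure $\nu=\nu^N_{h,\xi}$ is the probability measure whose density with respect to $\gamma$ is proportional to $\norm{\nabla s(\xi)}^2$.
\end{definition}

Since $s(\xi)=0$, the derivative $\nabla s(\xi)$ does not depend on the connection. The measure studied in \cite{H} is $\gamma$. By the Kac--Rice formula, $\nu$ describes an unconditioned section as seen from one of its zeros (cf.\ \cite{Feng}), but we use only its definition.

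\section{Main Result}
Fix a K\"ahler normal coordinate $z$ centered at $\xi$ (see \S\ref{S:Notation}). Let $\cN_r$ be the number of critical points in $D_r=\{\abs z<r\}$.

\begin{definition}
We write $\phi_{\sigma_N}=\log\norm{\sigma_N}_{h^N}^{-2}$ and, near $\xi$, $\abs{d\phi_{\sigma_N}}=\abs{\partial_z\phi_{\sigma_N}}$.
\end{definition}

Fix $C>0$, $\Gamma\in[0,\frac12)$ and $\ep\in(0,\frac12-\Gamma)$, and set $R_\pm=N^{-1+\Gamma\pm\ep}$. Our hypotheses are
\begin{gather}
\sigma_N\neq0\quad\text{and}\quad\abs{d\phi_{\sigma_N}}>C N^{1-\Gamma}\qquad\text{on }\Db_{R_+},\label{E:Lower}\\
\abs{d\phi_{\sigma_N}(\xi)}\le\tfrac13N^{1-\Gamma+\ep}.\label{E:Upper}
\end{gather}
Let $\cF$ be the event that the pairing fails, that is, the complement of $\{\cN_{R_-}=0\text{ and }\cN_{R_+}=1\}$.

\begin{Thm}\label{T:Main}
There are $K=K(\Sigma,L,h)$ and $N_0=N_0(\Sigma,L,h,C,\Gamma,\ep)$ such that, whenever $N\ge N_0$ and \eqref{E:Lower}, \eqref{E:Upper} hold,
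\begin{align}
K^{-1}N^{-1+2\Gamma+2\ep}&\le\gamma^N_{h,\xi}(\cF)\le KN^{-1+2\Gamma+2\ep},\label{E:Gauss}\\
K^{-1}N^{-2+4\Gamma+4\ep}&\le\nu^N_{h,\xi}(\cF)\le KN^{-2+4\Gamma+4\ep}.\label{E:Palm}
\end{align}
\end{Thm}

The upper bounds extend trivially to all $N\geq1$ if $K$ may also depend on $C,\Gamma,\ep$.

\begin{remark}
If $\Gamma+\ep<\frac14$, then by the Borel--Cantelli lemma the pairing almost surely holds for all large $N$ under any coupling of the measures $\nu^N_{h,\xi}$. For independent samples from the measures $\gamma^N_{h,\xi}$, it almost surely fails infinitely often. This corrects \cite[Remark 1]{H}.
\end{remark}

\subsection{Comparison with the Original Statement}\label{S:Compare}
Theorem 2 of \cite{H} assumes \eqref{E:Lower} only at the point $\xi$, omits \eqref{E:Upper}, and asserts that $\gamma(\cF)=O(N^{-3/2+2\Gamma+3\ep})$. Each of these three features has to be changed.
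\begin{enumerate}
\item \emph{The exponent.} The lower bound in \eqref{E:Gauss} exceeds the asserted bound by a factor of order $N^{1/2-\ep}$. By \eqref{E:Palm}, the asserted bound is true for $\nu$ exactly when $2\Gamma+\ep\le\frac12$. This includes the whole polynomial case.
\item \emph{The disk in \eqref{E:Lower}.} If \eqref{E:Lower} is assumed only at $\xi$, the pairing can fail with probability tending to one (\S\ref{S:Poles}). The assumption at $\xi$ does suffice if $\sigma_N$ has no zero within the shrinking distance $N^{-1/2+\Gamma+\ep}$ of $\xi$ (\S\ref{S:Pointwise}).
\item \emph{The bound \eqref{E:Upper}.} It is necessary up to the value of the constant. If \eqref{E:Lower} holds and $\abs{d\phi_{\sigma_N}(\xi)}\ge6N^{1-\Gamma+\ep}$, the pairing fails with probability tending to one (\S\ref{S:Strong}).
\end{enumerate}

\section{Discussion}
This section is motivation and is not used in the proofs. The whole argument is visible in the $SU(2)$ ensemble. After a rotation of the sphere that takes $\xi$ to $0$, the random section and the reference section are
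\[
f(z)=\sum_{k=1}^N a_k\binom Nk^{1/2}z^k,\qquad \tau(z)=(1-\bar\xi z)^N,
\]
and the critical points solve $f'/f=\tau'/\tau$. On a circle $\abs z=r\ll N^{-1/2}$, the linear term of $f$ dominates the others unless $\abs{a_1}\lesssim r\sqrt N$, an event of probability about $Nr^2$. When it dominates, $f'/f\approx1/z$, while $\tau'/\tau\approx-N\bar\xi$. So there is one critical point, near $-1/(N\bar\xi)$.

\subsection{Electrostatic Explanation for the Rate}
In the electrostatic picture of \cite{DH,H}, the paired critical point is where the field of a unit charge at $\xi$ cancels a background field of strength $\abs{d\phi_{\sigma_N}}$. A second zero in $D_{R_+}$ brings a second such point with it. Hanin notes this obstruction for independent zeros in \cite{H17}, and attributes the better exponent of \cite{H} to repulsion between zeros. However, Shiffman, Zelditch and Zhong \cite{SZZ} showed that under $\gamma$ the zero at $\xi$ does not repel the others: their scaled density near $\xi$ tends to half the bulk density. One therefore expects a second zero with probability of order $NR_+^2$, as in \eqref{E:Gauss}. Repulsion is present under $\nu$, which accounts for \eqref{E:Palm}.

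\subsection{Earlier Proofs}
The argument of \cite{H}, which follows the study of correlations in \cite{HCorr}, estimates the mean and variance of $\cN_r$. It uses the Poincar\'e--Lelong formula, a dilogarithm formula for the variance, and derivatives of the off-diagonal expansion of the Szeg\H o kernel. Its variance bound \cite[Lemma 2]{H} is incompatible with Proposition \ref{P:Radii} below. The discrepancy appears to enter in \cite[Corollary 2]{H}, where the derivatives $\partial_zP$ and $\partial_wP$ of a symmetric kernel $P$ are taken proportional to $\bar z-\bar w$ and $z-w$. Symmetry requires $\bar w-\bar z$ for the second, and then the leading term of the variance integral does not cancel.

We know of no other proof for these ensembles. Feng \cite{Feng} quotes Hanin's theorem for $SU(2)$ polynomials and deduces that the Palm probability of pairing tends to one, a conclusion that our results confirm. For polynomials with independent zeros, pairing is proved in \cite{H17,OW,KS}. Those proofs rely on the independence of the zeros, which is not available here.

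\section{Acknowledgements}
The tools used below come from earlier work. Rouch\'e's theorem is applied to pairing by Hanin \cite{H17} and by O'Rourke and Williams \cite{OW}. Prescribing the number of zeros of a Gaussian series by making one term dominate is a device of Sodin and Tsirelson \cite{ST} and Krishnapur \cite{Kr}. Peres and Vir\'ag \cite{PV} compare a Gaussian analytic function with its linear part on a small disk. The sections constructed in Lemma \ref{L:Coeff}(b) are Tian's peak sections \cite{Tian}.

\section{Outline}
After fixing notation in \S\ref{S:Notation}, we bound the Taylor coefficients of a section in \S\ref{S:Taylor}. Theorems \ref{T:Poly} and \ref{T:Main} are proved in \S\ref{S:Proof}. The appendix, \S\ref{S:Appendix}, justifies items (2) and (3) of \S\ref{S:Compare} and is not needed for the theorems.

\section{Notation}\label{S:Notation}
All we require of the normal coordinate $z$ is that $L$ have a holomorphic frame $e$ near $\xi$ with $\varphi:=\log\norm e_h^{-2}=\abs z^2+O(\abs z^3)$. Any holomorphic coordinate centered at $\xi$ has this property after multiplication by a constant. Choose $\rho\in(0,1)$ so that, on $\Db_\rho$,
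\begin{equation}\label{E:Chart}
\tfrac12\abs z^2\le\varphi\le2\abs z^2,\qquad\abs{\partial_z\varphi}\le2\abs z,\qquad\tfrac12\le\partial_z\partial_{\bar z}\varphi\le2 .
\end{equation}
Since $\Sigma$ is compact, these choices can be made with $\rho$, and a bound for the $C^3$ norm of $\varphi$, independent of $\xi$. The constants in Lemmas \ref{L:Coeff}--\ref{L:Prob} and Proposition \ref{P:Radii} then depend only on $(\Sigma,L,h)$.

Write $s=fe^N$ and $\sigma_N=\tau e^N$. Then
\begin{equation}\label{E:V}
\nabla^{\sigma_N}s=(f'-Vf)\,dz\otimes e^N,\qquad V:=\frac{\tau'}{\tau}=N\partial_z\varphi-\partial_z\phi_{\sigma_N}.
\end{equation}
Define linear functionals $b_k$ on $H_N^\xi$ by
\[
f(z)=\sqrt N\sum_{k\ge1}b_k(s)\,(\sqrt Nz)^k .
\]

We count critical points with multiplicity. For large $N$ this almost surely makes no difference. Indeed, by Riemann--Roch the forms $d(s/\sigma_N)$, $s\in H_N^\xi$, have no common zero in $\{\sigma_N\neq0\}$, and a Gaussian analytic function without deterministic zeros almost surely has only simple zeros \cite[Lemma 2.4.1]{HKPV}.

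\section{Taylor Coefficients of Holomorphic Sections}\label{S:Taylor}
We use the standard $L^2$ estimate for $\dbar$ in the following form (\cite[Corollary 5.3]{Dem}, applied to $L^N\otimes K_\Sigma^{-1}$).

\begin{Hor}
Let $\psi\in L^1(\Sigma)$ be locally the sum of a smooth and a subharmonic function, with $2\pi N\w_h+\mathrm{Ric}(\w_h)+i\partial\dbar\psi\ge\w_h$. Let $v$ be a smooth $L^N$-valued $(0,1)$-form with $\int\abs v^2e^{-\psi}\w_h<\infty$. Then $v=\dbar u$ for a smooth section $u$ with $\int\abs u^2e^{-\psi}\w_h\le c_0\int\abs v^2e^{-\psi}\w_h$. Here $c_0$ is an absolute constant, and lengths are measured with $h^N$ and $\w_h$.
\end{Hor}

\begin{Lem}\label{L:Coeff}
There is $A\ge1$ such that the following hold for all large $N$.
\begin{enumerate}
\item[(a)] $\abs{b_k(s)}\le A2^{-k}\norm s$ for all $s\in H_N^\xi$ and $k\ge1$.
\item[(b)] $H_N^\xi$ has an orthonormal basis $\{S_j\}_{j\geq1}$ such that, for $m=1,2$, we have $\abs{b_m(S_m)}\ge1/A$ and $b_m(S_j)=0$ for all $j>m$.
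\end{enumerate}
\end{Lem}

\begin{proof}
(a) Integrate only over $\abs z<3N^{-1/2}$, where $N\varphi\le18$ and $\w_h\ge\frac1{2\pi}dx\,dy$. This gives
\[
\norm s^2\ge\frac{e^{-18}}2\sum_{j\ge1}\frac{9^{j+1}}{j+1}\abs{b_j}^2\ge\frac{e^{-18}}2\,4^k\abs{b_k}^2 .
\]

(b) Fix a smooth cutoff $0\le\chi\le1$, supported in $D_\rho$ and equal to $1$ on $D_{\rho/2}$. For $m=1,2$ set
\[
Q_m=\chi\,\sqrt N(\sqrt Nz)^me^N,\qquad\psi=3\chi\log\abs z^2\le0 .
\]
Since $\varphi\ge\frac12\abs z^2$, we have $\norm{Q_m}=O(1)$. Since $i\partial\dbar\psi$ is bounded below by a fixed multiple of $\w_h$, H\"ormander's estimate applies for large $N$. The form $\dbar Q_m$ is supported in $\rho/2\le\abs z\le\rho$, so we obtain $u$ with $\dbar u=\dbar Q_m$ and
\[
\norm u^2\le\int\abs u^2e^{-\psi}\w_h=O\big(N^3e^{-N\rho^2/8}\big).
\]
Near $\xi$ the section $u$ is holomorphic and $\abs u^2\abs z^{-6}$ is integrable, so $u=O(\abs z^3)$.

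Let $H^{(m)}\subset H_N$ consist of the sections that vanish to order at least $m$ at $\xi$. Then $P_m=Q_m-u$ lies in $H^{(m)}$, with $b_m(P_m)=1$ and $\norm{P_m}=O(1)$. After enlarging $A$, the functional $b_m$ therefore has norm at least $1/A$ on $H^{(m)}$. This norm is attained at a unit vector $S_m\in H^{(m)}$ orthogonal to the kernel $H^{(m+1)}$. Complete $S_1,S_2$ by an orthonormal basis of $H^{(3)}$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}
It costs nothing to allow arbitrary radii $0<R_-\le R_+$. Put $t=\sqrt NR_+$ and assume
\begin{equation}\label{E:Field}
\sigma_N\ne0\ \text{ and }\ \abs{d\phi_{\sigma_N}}\ge\frac5{R_+}\ \text{ on }\Db_{R_+},\qquad\abs{d\phi_{\sigma_N}(\xi)}\le\frac1{3R_-}.
\end{equation}
To treat both measures at once, let $(\mathbb P,p)$ be either $(\gamma,2)$ or $(\nu,4)$.

\begin{Prop}\label{P:Radii}
There is $K$ such that, if $N\ge K$, $t\le1/K$ and \eqref{E:Field} holds, then
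\[
K^{-1}t^p\le\mathbb P(\cN_{R_+}=2)\le\mathbb P(\cF)\le Kt^p .
\]
\end{Prop}

Theorem \ref{T:Main} is the case $R_\pm=N^{-1+\Gamma\pm\ep}$. Here $t=N^{-1/2+\Gamma+\ep}\to0$, and \eqref{E:Lower}, \eqref{E:Upper} give \eqref{E:Field} once $CN^\ep\ge5$. For Theorem \ref{T:Poly}, take a constant multiple of $z-\xi$ as the normal coordinate, so that the radii are constant multiples of $N^{-1\pm\ep}$. Since $\phi_{\sigma_N}=N\phi_{z_0}$, the quantity $\abs{d\phi_{\sigma_N}}$ is comparable to $N$ on a fixed neighborhood of $\xi$, and \eqref{E:Field} holds for large $N$.

For $m=1,2$, let $E_m$ be the event that the $m$th Taylor term dominates on $\abs z=R_+$:
\[
E_m=\Big\{\,3\sum_{k\ne m}k\abs{b_k}t^k<\abs{b_m}t^m\Big\}.
\]
This event does not involve $\sigma_N$. Proposition \ref{P:Radii} follows from two lemmas.

\begin{Lem}\label{L:Rouche}
Assume \eqref{E:Field}, $R_+<\rho$ and $t\le\frac12$. On $E_m$ we have $\cN_{R_+}=m$. On $E_1$ we also have $\cN_{R_-}=0$.
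\end{Lem}

\begin{Lem}\label{L:Prob}
There is $K$ such that $\mathbb P(E_1^c)\le Kt^p$ and $\mathbb P(E_2)\ge K^{-1}t^p$ whenever $N\ge K$ and $t\le1/K$.
\end{Lem}

\noindent Indeed, Lemma \ref{L:Rouche} gives $E_2\subset\{\cN_{R_+}=2\}\subset\cF\subset E_1^c$, and Lemma \ref{L:Prob} bounds the two ends of this chain.

\subsection{Proof of Lemma \ref{L:Rouche}}\label{S:RoucheProof}
By \eqref{E:Chart}, \eqref{E:V} and \eqref{E:Field}, the function $V$ is holomorphic on $\Db_{R_+}$ and satisfies $R_+\abs V\ge5-2t^2\ge4$ there. Let $q=\sqrt N\,b_m(\sqrt Nz)^m$. On $E_m$,
\begin{equation}\label{E:Dom}
\abs{f-q}<\tfrac13\abs q\quad\text{and}\quad\abs{zf'-mq}<\tfrac13\abs q\qquad\text{for }\abs z=R_+ .
\end{equation}
By Rouch\'e's theorem, $f$ has $m$ zeros in $D_{R_+}$. On the same circle,
\[
\abs{zf'}<\tfrac73\abs q<\tfrac72\abs f<\abs{zVf}.
\]
By Rouch\'e's theorem again, $f'-Vf$ has as many zeros in $D_{R_+}$ as $Vf$, namely $m$.

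Next, $\abs{1/V}\le R_+/4$ on $\Db_{R_+}$, so the Schwarz lemma gives $\abs{1/V(z)-1/V(0)}\le\abs z/2$. Since $\abs{1/V(0)}\ge3R_-$, it follows that $\abs V\le1/(2R_-)$ on $D_{R_-}$. On $E_1$ we have $\abs{f'-f'(0)}<\frac13\abs{f'(0)}$ throughout $D_{R_+}$. Hence, on $D_{R_-}$,
\[
\abs{Vf}\le\frac1{2R_-}\cdot\frac43\abs{f'(0)}R_-=\frac23\abs{f'(0)}<\abs{f'},
\]
and so $\cN_{R_-}=0$. \qed

\subsection{Proof of Lemma \ref{L:Prob}}
Write $s=\sum a_jS_j$ in the basis of Lemma \ref{L:Coeff}(b), and put $g_m=\sum_{j\ge m}a_jS_j$. Since $b_1(s)=a_1b_1(S_1)$, we have $d\nu=\abs{a_1}^2d\gamma$. So under either measure the $a_j$ are independent, and they are standard Gaussians for $j\ge2$. The variable $\abs{a_1}^2$ has density $e^{-y}$ under $\gamma$ and $ye^{-y}$ under $\nu$. Therefore
\begin{equation}\label{E:Small}
\mathbb P(\abs{a_1}\le x)\le x^p\quad(x\ge0),\qquad\mathbb P(\abs{a_1}\le x)\ge x^p/6\quad(0\le x\le1).
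\end{equation}

Consider the seminorm $M=3\sum_kk\abs{b_k}$, and let $B=8A$. By Lemma \ref{L:Coeff}(a), for $m\ge2$ the variable $b_k(g_m)$ is a centered complex Gaussian of variance at most $A^24^{-k}$. Its $L^4$ norm is thus at most $2^{1/4}A2^{-k}$. Since $\sum_kk2^{-k}=2$, Lemma \ref{L:Coeff}(a) and Minkowski's inequality give
\begin{equation}\label{E:M}
M(S_j)\le B,\qquad\mathbb E\left[M(g_m)^p\right]\le B^p\quad(m\ge2).
\end{equation}
From now on assume $ABt\le\frac1{10}$.

\emph{The bound on $E_1^c$.} Outside $E_1$,
\[
\abs{a_1}/A\le\abs{b_1(s)}\le tM(s)\le tB\abs{a_1}+tM(g_2),
\]
and hence $\abs{a_1}\le2At\,M(g_2)$. Since $a_1$ is independent of $g_2$, \eqref{E:Small} and \eqref{E:M} give
\[
\mathbb P(E_1^c)\le(2ABt)^p .
\]

\emph{The bound on $E_2$.} This half is needed only for sharpness. The three events
\[
\abs{a_1}\le\frac t{4A^2},\qquad1\le\abs{a_2}\le2,\qquad M(g_3)\le2B
\]
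are independent. By \eqref{E:Small}, \eqref{E:M} and Markov's inequality, their probabilities are at least $\frac16\big(t/(4A^2)\big)^p$, $e^{-1}-e^{-4}$ and $\frac34$. When all three occur, $M(s)\le5B$, and Lemma \ref{L:Coeff} gives $\abs{b_1}\le\frac t{8A}$ and $\abs{b_2}\ge\frac1A-\frac t{16A}\ge\frac{15}{16A}$. Then
\[
3\sum_{k\ne2}k\abs{b_k}t^k\le\frac{3t^2}{8A}+5Bt^3\le\frac{7t^2}{8A}<\abs{b_2}t^2,
\]
so $E_2$ occurs. \qed

\section{Appendix: The Hypotheses on $\sigma_N$}\label{S:Appendix}
We return to the radii $R_\pm=N^{-1+\Gamma\pm\ep}$. In the two examples below, $L=\mathcal O(1)$ carries the Fubini--Study metric, $\xi=0$ and $e=z_0$. Then $\varphi=\log(1+\abs z^2)$, and $\tau$ may be any nonzero polynomial of degree at most $N$.

\subsection{A Condition at $\xi$ Alone Is Not Enough}\label{S:Poles}
Let $\lambda=N^{1-\Gamma}$ and $\tau=1+\lambda z+\lambda^3z^3$. Then $\sigma_N(\xi)\neq0$ and $\abs{d\phi_{\sigma_N}(\xi)}=N^{1-\Gamma}$. So, for large $N$, both \eqref{E:Upper} and the hypothesis of \cite[Theorem 2]{H} hold.

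On $\abs z=R_+$ we have $\lambda\abs z=N^\ep$, so $z\tau'/\tau\to3$ uniformly. On $E_1$, \eqref{E:Dom} gives $\abs{zf'/f}<2$ on this circle, and the only zero of $f$ inside it is a simple zero at $0$. For large $N$, Rouch\'e's theorem shows that $f'\tau-f\tau'$ has as many zeros in $D_{R_+}$ as $f\tau'$, namely three. None of them is a zero of $\tau$, because the zeros of $\tau$ are simple and different from $0$. By Lemma \ref{L:Prob}, $\cN_{R_+}=3$ with probability tending to one.

\subsection{When a Condition at $\xi$ Is Enough}\label{S:Pointwise}
The last example works because $\sigma_N$ has zeros very close to $\xi$. This is the only obstruction to \eqref{E:Lower}.

\begin{Prop}
Suppose that $\abs{d\phi_{\sigma_N}(\xi)}>CN^{1-\Gamma}$ and that $\sigma_N$ has no zero in $D_\delta$, where $\delta=N^{-1/2+\Gamma+\ep}$. Then \eqref{E:Lower} holds for large $N$, with $C/2$ in place of $C$.
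\end{Prop}

\begin{proof}
Let $G$ be the Green function of $(\Sigma,\w_h)$, normalized so that $\frac i{2\pi}\partial\dbar G(\cdot,y)$ is the unit mass at $y$ minus $\w_h/\deg L$. It satisfies $\abs{\nabla_x^jG(x,y)}=O(\mathrm{dist}(x,y)^{-j})$ for $j=1,2$ \cite[Theorem 4.13]{Aubin}. Let $y_1,\dots,y_{N\deg L}$ be the zeros of $\sigma_N$, listed with multiplicity. The function $\phi_{\sigma_N}+\sum_iG(\cdot,y_i)$ is harmonic on $\Sigma$, hence constant. The second derivatives of $\phi_{\sigma_N}$ on $D_{\delta/2}$ are therefore $O(N\delta^{-2})$. So $\partial_z\phi_{\sigma_N}$ varies over $\Db_{R_+}$ by $O(N\delta^{-2}R_+)=O(N^{1-\Gamma-\ep})$.
\end{proof}

\subsection{The Upper Bound Is Necessary}\label{S:Strong}
Assume \eqref{E:Lower}, and suppose that $\abs{d\phi_{\sigma_N}(\xi)}\ge6N^{1-\Gamma+\ep}=6/R_-$. On $\Db_{R_+}$ we have $\abs{1/V}=O(N^{-\ep}R_+)$. As in \S\ref{S:RoucheProof}, the Schwarz lemma gives $\abs{1/V}\le(\frac16+o(1))R_-$ on $\Db_{R_-}$. By \eqref{E:Chart} and \eqref{E:V}, $\abs{d\phi_{\sigma_N}}\ge5/R_-$ on $\Db_{R_-}$ for large $N$. Apply Proposition \ref{P:Radii} with $R_-$ as the outer radius and any sufficiently small inner radius. It shows that $\cN_{R_-}=1$ with probability tending to one.

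This happens, for example, when $\tau=(1+z)^N$ and $\ep<\Gamma$. The hypothesis of \cite[Theorem 2]{H} allows this case.

\end{document}
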